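\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\nm}{\mathsf{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\tr}{\mathrm{tr}}

\title{When must a prior be data-driven?\\ Posterior concentration and communication complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Priors that depend on the data are common in regression. Can they achieve anything that a well-chosen ordinary prior cannot? We answer this for Gaussian regression with random design. For every bounded class of regression functions, the best posterior concentration rate that a data-independent prior can guarantee over all designs is determined, up to logarithmic factors, by the number of bits needed to communicate one value of the function. Priors that depend on the covariates reach the minimax rate instead. For tempered posteriors we also give characterizations without logarithmic factors, including one for arbitrary families of designs. The two rates can be far apart. In linear regression with Gaussian covariates, every data-independent prior saturates at the rate of ridge regression. In monotone regression, every such prior is arbitrarily slow. In trace regression, it needs an exponentially larger sample. For two-layer neural networks, the two rates agree up to logarithmic factors.
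\end{abstract}

\section{Introduction}
\label{S:intro}

A prior for a regression function is often built from the observed covariates. Examples are the $g$-prior (Zellner, 1986), priors on principal component directions (West, 2003), trees that split at observed values (Chipman et al., 2010), and step functions with knots at design points (Chakraborty and Ghosal, 2021). The covariates are ancillary, so one might expect that a careful analyst could choose the prior in advance and lose nothing. Is this true and, if not, how much is lost?

Martin and Walker (2019) asked what benefits data-dependent, or \emph{empirical}, priors offer. They gave general conditions for such a prior to yield a target concentration rate, and showed that simple conjugate priors often qualify. Like the empirical Bayes theory of Donnet et al.\ (2018), this shows that empirical priors can do as well as good ordinary priors. To show that they can do better requires a lower bound for \emph{every} data-independent prior. Bounds such as those of Castillo (2008) treat one family of priors at a time, and Hoffmann et al.\ (2015) ask for a general theory linking posterior and minimax rates. Two kinds of general failure are known. Priors that ignore the design can be poor for functionals such as treatment effects (Robins and Ritov, 1997; Ritov et al., 2014; Linero, 2021), and every prior can be poor for prediction under misspecification (Ryabko, 2016). Neither concerns estimation of the regression function in a correct model.

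The closest earlier results are in learning theory. For binary classifiers, Beimel et al.\ (2013) characterized purely differentially private learning by a randomized covering number. Feldman and Xiao (2015) identified this number with one-way communication complexity, which is unbounded for thresholds. A posterior draw is private when the log-likelihood is bounded (Wang et al., 2015), so these results already imply a qualitative obstruction for such likelihoods. Livni and Moran (2020) proved a related limitation of PAC-Bayes bounds. This line of work does not give rates for real-valued classes or cover unbounded priors. Nor does it give a converse for the ordinary posterior, for which prior mass alone does not imply concentration (Barron, 1988).

Here we determine the best rate for an arbitrary bounded class $\F$. Suppose a sender knows $f\in\F$, a receiver knows $x$, and they share random numbers. Let $\Com(\eps)$ be the length of the shortest message that lets the receiver estimate $f(x)$ with root mean square error $\eps$. Let $\Ent(\eps)$ be the uniform entropy of $\F$. Up to logarithmic factors, the best rates valid for all designs solve
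\[
n\eps^2=\Com(\eps)\quad\text{for data-independent priors},\qquad
n\eps^2=\Ent(\eps)\quad\text{for empirical priors}.
\]
The second equation is classical, and the first is our main result. The examples show what the difference amounts to:
\begin{center}
\begin{tabular}{lll}
\hline
Model & Best data-independent prior & Empirical prior\\
\hline
Linear, eigenvalues at most $j^{-b}$ & $n^{-b/(2b+1)}$ & $n^{-1/2}$\\
Monotone on $N\ge n$ points & $(\log N/n)^{1/3}$ & $n^{-1/3}$\\
Monotone on $[0,1]$ & arbitrarily slow & $n^{-1/3}$\\
Trace regression, $d\times d$ & needs $n\log n\gtrsim\sqrt d$ & $(\log d/n)^{1/4}$\\
Two-layer networks & $n^{-1/4}$, up to logarithms & the same\\
\hline
\end{tabular}
\end{center}

Two ideas drive the proof. For the lower bound, we dilute the design with a point mass, which turns concentration at one sample size into a prior mass bound that holds for all designs. For the upper bound, we draw two functions independently and send the regression function far away wherever they disagree. The ordinary posterior of this prior behaves like a pair of tempered posteriors, so no entropy condition is needed.

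Section~\ref{S:main} states the general results and Section~\ref{S:proofs} proves them. Section~\ref{S:examples} presents the examples, and Section~\ref{S:discuss} concludes. Proofs for the examples are in the Appendix.

\section{Priors and their best concentration rates}
\label{S:main}

\subsection{Setup}

Let $\X$ be a measurable space with measurable points, and let $\F$ be a nonempty class of measurable functions from $\X$ to $[-1,1]$. We observe $n\ge3$ independent pairs
\[ X_i\sim P,\qquad Y_i=f(X_i)+Z_i,\qquad Z_i\sim\nm(0,1)\text{ independent of }X_i. \]
Both $f\in\F$ and the design $P$ are unknown. Write $\|\cdot\|_P$ for the $L_2(P)$-norm, $\|\cdot\|_n$ for its empirical version, and $B_P(f,\eps)=\{g:\|g-f\|_P\le\eps\}$. The letters $c,C$ denote positive constants that may change between occurrences. They are universal unless an example or hypothesis has its own parameters.

A \emph{prior} $\Pi$ is the law of a jointly measurable random function $g:\X\to\RR$. It need not be bounded or supported on $\F$. A \emph{data-independent} prior may depend on $n$ and $\F$, but not on the observations or on $(f,P)$. With $L_n$ the likelihood and $\alpha\in(0,1]$, the posterior is
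\[ \Pi^n(dg)\propto L_n(g)^\alpha\,\Pi(dg). \]
The ordinary posterior has $\alpha=1$. Tempering, with $\alpha<1$, is the Type~1 regularization of Martin and Walker (2019). We call $\Pi^n$ \emph{$\eps$-accurate} at $(f,P)$ if
\[ \E_{f,P}\,\Pi^n(\|g-f\|_P>\eps)\le\tfrac14, \]
and \emph{uniformly} $\eps$-accurate if this holds for all $f\in\F$ and all $P$. This asks less than the usual definition of concentration, so our lower bounds apply to that definition too.

\subsection{Data-independent priors}

A \emph{protocol} with $K$ messages consists of a shared random variable $\omega$, jointly measurable functions $g_{\omega,1},\ldots,g_{\omega,K}$ on $\X$, and, for each $f$, a measurable message $m(f,\omega)\in\{1,\ldots,K\}$. Its error is at most $\eps$ if
\begin{equation}
\label{eq:protocol}
\E\{g_{\omega,m(f,\omega)}(x)-f(x)\}^2\le\eps^2\quad\text{for all $f\in\F$ and $x\in\X$}.
\end{equation}
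Let $\Com(\eps)\in[0,\infty]$ be the least $\log K$ over such protocols. This is the public-coin one-way communication complexity of evaluating $f$ (Kremer et al., 1999). Its definition involves no likelihood, design or sample size.

\begin{thm}
\label{thm:main}
Let $\F$ be any class as above, and let $\eps\ge n^{-1/2}$.
\begin{enumerate}
\item[(a)] If some data-independent prior has a uniformly $\eps$-accurate posterior, for some $\alpha\in(0,1]$, then
\[ \Com(3\eps)\le Cn\eps^2\log n. \]
\item[(b)] There is a data-independent prior whose ordinary posterior satisfies
\[ \sup_{f\in\F,\,P}\E_{f,P}\int\|g-f\|_P^2\,\Pi^n(dg)\le C(\log n)^2\Bigl\{\eps^2+\frac{\Com(\eps)}{n}\Bigr\}. \]
\end{enumerate}
\end{thm}

\begin{proof}
See Section~\ref{SS:proof1}.
\end{proof}

Put $\eps_n=\inf\{\eps\ge n^{-1/2}:\Com(\eps)\le n\eps^2\}$. By the theorem, the best uniform accuracy, floored at $n^{-1/2}$, lies between $c\eps_n/\sqrt{\log n}$ and $C\eps_n\log n$. In particular, some sequence of data-independent priors is uniformly consistent if and only if $\Com(\eps)<\infty$ for every $\eps>0$.

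For polynomial rates and a single prior, the logarithms disappear.

\begin{thm}
\label{thm:poly}
For every $p>0$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Com(\eps)=O(\eps^{-p})$ as $\eps\to0$.
\item[(ii)] There are a data-independent prior, a power $\alpha\in(0,1]$ and a constant $M$, none depending on $n$, such that the posterior is uniformly $Mn^{-1/(2+p)}$-accurate for all large $n$.
\end{enumerate}
One can take $\alpha=1/2$ in (ii). Every prior as in (ii) satisfies $\inf_{f,P}\Pi\{B_P(f,\eps)\}\ge\exp(-C\eps^{-p})$ for small $\eps$.
\end{thm}

\begin{proof}
See Section~\ref{SS:proof2}.
\end{proof}

Thus the prior mass condition of Ghosal et al.\ (2000) is necessary in this setting.

\begin{remark}
\label{re:mean}
The obstruction also applies to point estimates. Suppose a data-independent prior is supported on functions bounded by $1$. If its posterior mean is within $\eps\le1$ of $f$ with probability at least $1/2$ for every $(f,P)$, then $\Com(6\eps)\le Cn\eps^{-2}$. The proof is at the end of Section~\ref{SS:proof1}.
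\end{remark}

\subsection{Empirical priors}

Let $\Ent(\eps)$ be the supremum over $P$ of the logarithm of the largest number of functions in $\F$ whose mutual $\|\cdot\|_P$-distances exceed $\eps$. By the law of large numbers, finitely supported $P$ suffice. The next result is a posterior version of known minimax theory (Yang and Barron, 1999; Rakhlin et al., 2017), included for comparison. For part~(a), we make the customary assumption that the suprema and selections involved are measurable.

\begin{thm}
\label{thm:emp}
Let $\eps\ge n^{-1/2}$.
\begin{enumerate}
\item[(a)] Suppose $\Ent(\eps)\le n\eps^2$, and let $\Pi$ be uniform on a maximal subset of $\F$ with mutual $\|\cdot\|_n$-distances exceeding $\eps$. Then the ordinary posterior satisfies
\[ \sup_{f\in\F,\,P}\E_{f,P}\,\Pi^n(\|g-f\|_P>120\eps)\le4e^{-7n\eps^2}. \]
\item[(b)] If any data-dependent distribution is uniformly $\eps$-accurate, then $\Ent(3\eps)\le Cn\eps^2\log n$.
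\end{enumerate}
\end{thm}

\begin{proof}
See Section~\ref{SS:proof3}.
\end{proof}

The prior in (a) uses only the covariates. By (b), using the responses as well can improve its worst-case rate by at most a logarithmic factor.

\subsection{Restricted designs}

One may want guarantees only for certain designs, or only for functions suitably related to the design. Let $\mathcal M$ be any nonempty collection of pairs $\theta=(f,P)$ with $|f|\le1$, and write $d_\theta(g)=\|g-f\|_P$. Let the parameter space $\mathcal G$ be a compact metric space of functions bounded by $1$, with evaluation jointly measurable and each $d_\theta$ continuous. For countable $\X$, one can take $\mathcal G=[-1,1]^\X$. Define
\[
\kappa(t)=\sup_\mu\,\inf_{g\in\mathcal G}\,
\frac{\int d_\theta(g)^2e^{-t\,d_\theta(g)^2}\,\mu(d\theta)}{\int e^{-t\,d_\theta(g)^2}\,\mu(d\theta)},\qquad t>0,
\]
where $\mu$ ranges over finitely supported probability measures on $\mathcal M$.

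\begin{thm}
\label{thm:dual}
\begin{enumerate}
\item[(a)] If a data-independent prior on $\mathcal G$, with any $\alpha\in(0,1]$, is $\eps$-accurate throughout $\mathcal M$, and $\eps\ge n^{-1/2}$, then $\kappa(12n)\le C\eps^2$.
\item[(b)] Some data-independent prior on $\mathcal G$, with $\alpha=1/2$, satisfies
\[ \sup_{\theta\in\mathcal M}\E_\theta\int d_\theta(g)^2\,\Pi^n(dg)\le6\,\kappa(n/24). \]
\end{enumerate}
\end{thm}

\begin{proof}
See Section~\ref{SS:proof4}.
\end{proof}

So $\kappa(n)^{1/2}$, floored at $n^{-1/2}$, is the best rate up to constant factors in the rate and in the sample size. Every $\mu$ supplies a lower bound for all priors at once.

\section{Proofs}
\label{S:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{SS:proof1}

Write $R(g)=L_n(g)/L_n(f)$ and $D=\int R^\alpha\,d\Pi$. With $h=g-f$,
\[ \log R(g)=\sum_iZ_ih(X_i)-\frac12\sum_ih(X_i)^2. \]
Priors in this subsection are data-independent. The first lemma is a finite-sample form of the fact that small prior mass forces small posterior mass (Barron, 1988; Castillo, 2008).

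\begin{lem}
\label{lem:local}
If $\E_{f,P}\,\Pi^n(B^c)\le1/3$ for a measurable set $B$, then $\Pi(B)>0$ and
\[ \Pi\{B_P(f,r)\}\le e^{6+6nr^2}\,\Pi(B)\quad\text{for all $r>0$}. \]
\end{lem}

\begin{proof}
Positivity holds because $\Pi^n\ll\Pi$. Let $A=B_P(f,r)$, assume $\Pi(A)>0$, and let bars denote averages over $\Pi(\cdot\mid A)$. By Jensen's inequality,
\[ D\ge\Pi(A)\exp\Bigl\{\alpha\sum_iZ_i\bar h(X_i)-\frac\alpha2\sum_i\overline{h^2}(X_i)\Bigr\}. \]
Both $\int\bar h^2\,dP$ and $\int\overline{h^2}\,dP$ are at most $r^2$. Chebyshev's and Markov's inequalities give $D\ge\Pi(A)e^{-4\sqrt n\,r-4nr^2}$, except with probability $1/16+1/8$. Since $\E R^\alpha\le1$, we have $\int_BR^\alpha\,d\Pi\le12\Pi(B)$, except with probability $1/12$. Finally, $\Pi^n(B)\ge1/2$, except with probability $2/3$. These probabilities sum to less than one, so for some data all three bounds hold, and
\[ \Pi(A)\le24e^{4\sqrt n\,r+4nr^2}\,\Pi(B). \]
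Now use $4\sqrt n\,r\le2+2nr^2$ and $24e^2<e^6$.
\end{proof}

The second lemma is a real-valued version of arguments in Beimel et al.\ (2013) and Feldman and Xiao (2015).

\begin{lem}
\label{lem:protocol}
Let $\eps\le1$. If a prior $Q$ has $Q\{B_P(f,\eps)\}\ge e^{-H}$ for all $f\in\F$ and all $P$, then $\Com(2\eps)\le H+\log(2/\eps^2)$.
\end{lem}

\begin{proof}
Truncation lets us assume $|g|\le1$ under $Q$. Let $\omega$ consist of $K=\lceil e^H\log(2/\eps^2)\rceil$ independent draws $g_1,\ldots,g_K$ from $Q$, and fix $f$. For every $P$,
\[ \E\min_k\|g_k-f\|_P^2\le\eps^2+4(1-e^{-H})^K\le3\eps^2. \]
The measurable maps $s$ from $\omega$ to the probability simplex in $\RR^K$ form a convex, weakly compact subset of $L_2$. The function
\[ (s,P)\mapsto\E\sum_ks_k(\omega)\|g_k-f\|_P^2 \]
is affine in each argument and weakly continuous in $s$. By the minimax theorem (Fan, 1953), one map $s$ makes it at most $3\eps^2$ for all $P$, including point masses. Add a uniform variable to $\omega$ and use it to send message $k$ with probability $s_k(\omega)$. This protocol has error at most $2\eps$, and $\log K\le H+\log(2/\eps^2)$.
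\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since $\Com(1)=0$, assume $\eps\le1/3$. Fix $x_0\in\X$. Given $(f,P)$, define
\begin{equation}
\label{eq:dilute}
P_j=(1-2^{-j})\delta_{x_0}+2^{-j}P,\qquad j=1,\ldots,J,\qquad J=\lceil\log_2(12n)\rceil,
\end{equation}
and put $B_j=B_{P_j}(f,\eps)$. As $P_j\le2P_{j+1}$, we have $B_{j+1}\subset B_{P_j}(f,\sqrt2\eps)$. Lemma~\ref{lem:local} at the design $P_j$, together with $n\eps^2\ge1$, gives
\[ \Pi(B_{j+1})\le e^{18n\eps^2}\,\Pi(B_j). \]
The laws of the data under the designs $P_J$ and $\delta_{x_0}$ are within $1/12$ in total variation. Hence $\E_{f,\delta_{x_0}}\Pi^n(B_J^c)\le1/3$, and Lemma~\ref{lem:local} at the design $\delta_{x_0}$ gives
\[ \Pi(|g(x_0)-f(x_0)|\le3\eps)\le e^{60n\eps^2}\,\Pi(B_J). \]
Let $a$ be a multiple of $\eps$ nearest to $f(x_0)$, and let $A_a=\{g:|g(x_0)-a|\le2\eps\}$. This set is contained in $\{|g(x_0)-f(x_0)|\le3\eps\}$. Therefore
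\begin{equation}
\label{eq:chain}
\Pi(B_1)\ge e^{-60Jn\eps^2}\,\Pi(A_a).
\end{equation}
Moreover, $B_1\subset A_a\cap B_P(f,\sqrt2\eps)$, so $\Pi(A_a)\ge\Pi(B_1)>0$.

At most $4/\eps$ values of $a$ occur as $f$ varies. Let $Q$ be the uniform mixture of the corresponding laws $\Pi(\cdot\mid A_a)$. It does not depend on $(f,P)$, and
\[ Q\{B_P(f,\sqrt2\eps)\}\ge(\eps/4)\,e^{-60Jn\eps^2}\quad\text{for all $(f,P)$}. \]
Lemma~\ref{lem:protocol} completes the proof.
\end{proof}

The upper bounds use a standard inequality; compare Walker and Hjort (2001) and Zhang (2006).

\begin{lem}
\label{lem:upper}
Suppose the functions drawn from $\Pi$ are uniformly bounded. Let $\rho$ be a probability measure with $d\rho/d\Pi\le e^H$, and let $\ell$ be a bounded nonrandom function on the parameter space. Then
\[ \E\int\ell\,d\Pi^n\le H+\frac{\alpha n}{2}\int\|g-f\|_P^2\,d\rho+\E\log\int R^\alpha e^\ell\,d\Pi. \]
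Also, if $|g|\le1$, then
\begin{equation}
\label{eq:affinity}
\E R(g)^{1/2}\le e^{-n\|g-f\|_P^2/12}.
\end{equation}
\end{lem}

\begin{proof}
Jensen's inequality gives both
\[ \int\ell\,d\Pi^n\le\log\int R^\alpha e^\ell\,d\Pi-\log D
\quad\text{and}\quad
-\log D\le H-\alpha\int\log R\,d\rho. \]
Take expectations. For \eqref{eq:affinity}, note that $\E R^{1/2}=(\int e^{-h^2/8}\,dP)^n$ and that $e^{-u}\le1-3u/4$ for $0\le u\le1/2$.
\end{proof}

A protocol with error $\eps$ and $\log K=\Com(\eps)$ yields two measures, which we use repeatedly. First truncate its functions to $[-1,1]$. Let $Q_\eps$ be the law of $(\omega,m)$ when $m$ is uniform and independent of $\omega$. Let $\rho_{f,\eps}$ be the law of $(\omega,m(f,\omega))$. Each generates the function $g_{\omega,m}$, and $d\rho_{f,\eps}/dQ_\eps\le e^{\Com(\eps)}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Assume $\Com(\eps)<\infty$. Let $k$ be the least odd integer with $k\ge8\log n$, and set $t=\sqrt{2\log n}$ and $M=5+2t$. Draw $2k$ functions independently from $Q_\eps$. Let $g_1$ be the pointwise median of the first $k$, and $g_2$ that of the last $k$. With $\Delta=\{x:|g_1(x)-g_2(x)|>4\eps\}$, let $\Pi$ be the prior for
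\[
g(x)=\begin{cases}\{g_1(x)+g_2(x)\}/2,&x\notin\Delta,\\ M,&x\in\Delta.\end{cases}
\]
We apply Lemma~\ref{lem:upper} on the space of the $2k$ draws, with $\rho=\rho_{f,\eps}^{\otimes2k}$ and $H=2k\,\Com(\eps)$.

Under $\rho$, each draw differs from $f(x)$ by more than $2\eps$ with probability at most $1/4$, by \eqref{eq:protocol}. By Hoeffding's inequality, each median does so with probability at most $e^{-k/8}\le1/n$. If neither does, then $x\notin\Delta$ and $|g(x)-f(x)|\le2\eps$. Thus
\begin{equation}
\label{eq:good}
\int\|g-f\|_P^2\,d\rho\le4\eps^2+2(M+1)^2/n.
\end{equation}

Next we compare likelihoods. The standard normal density $\phi$ satisfies
\[ \phi\Bigl(y-\frac{a+b}{2}\Bigr)=\{\phi(y-a)\,\phi(y-b)\}^{1/2}\,e^{(a-b)^2/8}. \]
For $|a|\le1$, since $Y_i\le1+Z_i$,
\[ \log\frac{\phi(Y_i-M)}{\phi(Y_i-a)}=(M-a)\Bigl(Y_i-\frac{M+a}{2}\Bigr)\le(M+1)(Z_i-t)_+-1. \]
Use the first relation when $X_i\notin\Delta$ and the second when $X_i\in\Delta$. Writing $N_\Delta$ for the number of covariates in $\Delta$, we obtain
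\begin{equation}
\label{eq:square}
R(g)\le e^W\,R(g_1)^{1/2}R(g_2)^{1/2}\,e^{-N_\Delta},\qquad W=2n\eps^2+(M+1)\sum_i(Z_i-t)_+.
\end{equation}
The variable $W$ does not depend on the draws. As $\E(Z_i-t)_+\le\phi(t)\le1/n$, we have $\E W\le2n\eps^2+M+1$.

First take $\ell_1=n\|g_1-f\|_P^2/12$. Because $g_1$ and $g_2$ are independent under $\Pi$, \eqref{eq:square} gives
\[ \log\int Re^{\ell_1}\,d\Pi\le W+\log\int R(g_1)^{1/2}e^{\ell_1}\,d\Pi+\log\int R(g_2)^{1/2}\,d\Pi. \]
The last two terms have nonpositive expectation, by Jensen's inequality and \eqref{eq:affinity}.

Now take $\ell_2=nP(\Delta)/2$. Given the covariates, $R(g_1)^{1/2}R(g_2)^{1/2}$ has mean at most one. Hence
\[ \E\bigl\{R(g_1)^{1/2}R(g_2)^{1/2}e^{-N_\Delta}\bigr\}\le\{1-(1-e^{-1})P(\Delta)\}^n\le e^{-\ell_2}. \]
So $\E\log\int Re^{\ell_j}\,d\Pi\le\E W$ for both $j=1,2$. Lemma~\ref{lem:upper} and \eqref{eq:good} now give
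\[ \E\int\ell_j\,d\Pi^n\le2k\,\Com(\eps)+4n\eps^2+2(M+1)^2,\qquad j=1,2. \]
Finally,
\[ \|g-f\|_P^2\le2\|g_1-f\|_P^2+8\eps^2+(M+1)^2P(\Delta). \]
Since $k$ and $M^2$ are of order $\log n$, and $n\eps^2\ge1$, the claim follows.
\end{proof}

The product in \eqref{eq:square} plays the part of the square-root summability condition of Barron and Cover (1991). Here it is produced without reference to any metric, and hence for all designs at once.

\begin{proof}[Proof of Remark~\ref{re:mean}]
With probability at least $3/4$, $\sum_i|Z_i|\le4n$. On that event $|\log R|\le10n$, so $d\Pi^n/d\Pi\le e^{20n}$. Fix data for which this holds and the posterior mean is within $\eps$ of $f$. The average of $k=\lceil\eps^{-2}\rceil$ independent posterior draws is then within $3\eps$ of $f$ with probability at least $3/4$. So the law of the average of $k$ \emph{prior} draws gives $B_P(f,3\eps)$ mass at least $\frac34e^{-20kn}$. Apply Lemma~\ref{lem:protocol} if $3\eps\le1$; otherwise $\Com(6\eps)=0$.
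\end{proof}

\subsection{Proof of Theorem~\ref{thm:poly}}
\label{SS:proof2}

Assume (i), and take $\Pi=\sum_{j\ge1}2^{-j}Q_{2^{-j}}$ and $\alpha=1/2$. Apply Lemma~\ref{lem:upper} with $\rho=\rho_{f,2^{-j}}$ and $\ell=n\|g-f\|_P^2/12$. Its last term is nonpositive by \eqref{eq:affinity}. Therefore
\[ \E\int\|g-f\|_P^2\,d\Pi^n\le\frac{12\{j+\Com(2^{-j})\}}{n}+3\cdot4^{-j}\quad\text{for every $j$}. \]
Choosing $2^{-j}\asymp n^{-1/(2+p)}$ and using Markov's inequality proves (ii).

Conversely, assume (ii) with $M\ge1$, and put $r_n=Mn^{-1/(2+p)}$. Choose $n_0$ such that accuracy holds for $n\ge n_0$ and $r_{n_0}\le1/3$. Let $P_1$ be as in \eqref{eq:dilute}. Applying \eqref{eq:chain} at $n_0$ shows that $\Pi\{B_{P_1}(f,r_{n_0})\}$ is bounded away from zero over all $(f,P)$, because only finitely many sets $A_a$ occur. For $n=2^jn_0$ with $j\ge1$, Lemma~\ref{lem:local} gives
\[ \Pi\{B_{P_1}(f,r_n)\}\ge\exp(-6-6nr_{n/2}^2)\,\Pi\{B_{P_1}(f,r_{n/2})\}. \]
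The terms $nr_{n/2}^2\asymp r_n^{-p}$ grow geometrically in $j$. Iterating, and using $P\le2P_1$, gives
\[ \Pi\{B_P(f,\sqrt2\,r_n)\}\ge\exp(-Cr_n^{-p}). \]
Monotonicity in the radius yields the stated prior mass bound. Lemma~\ref{lem:protocol} then yields (i). \qed

\subsection{Proof of Theorem~\ref{thm:emp}}
\label{SS:proof3}

(a) Condition on the covariates. The support of $\Pi$ has at most $e^{n\eps^2}$ points, and contains some $g_0$ with $\|g_0-f\|_n\le\eps$. Any support point $g$ has posterior mass at most $\{L_n(g)/L_n(g_0)\}^{1/2}$. If $s=\|g-f\|_n>10\eps$, the conditional mean of this bound is
\[ \exp\Bigl\{\frac n8\|g-g_0\|_n^2-\frac n4\bigl(s^2-\|g_0-f\|_n^2\bigr)\Bigr\}\le e^{-ns^2/11}\le e^{-9n\eps^2}. \]
Thus $\E\,\Pi^n(\|g-f\|_n>10\eps)\le e^{-8n\eps^2}$.

To change norms we use Theorem~11.2 of Gy\"orfi et al.\ (2002), whose proof is valid on any sample space. For a class of functions bounded by $B$, it states that
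\[ \Pr(\exists h:\|h\|_P>2\|h\|_n+u)\le3\,\E N\,\exp\{-nu^2/(288B^2)\}, \]
where $N$ is the empirical $L_2$ covering number at radius $\sqrt2u/24$ on $2n$ observations. For the class $\F-f$, with $B=2$ and $u=100\eps$, the bound is at most $3e^{-7n\eps^2}$. This proves (a).

(b) Assume $\eps\le1$. A draw from the given distribution is an estimator that is within $\eps$ of $f$ with probability at least $3/4$. By Fano's inequality, for any design, a subset of $\F$ with mutual distances in $(2\eps,6\eps]$ has at most $e^{25n\eps^2}$ elements.

Let $N_j$ be the largest size of a subset with mutual distances exceeding $2\eps$ under the design $P_j$ in \eqref{eq:dilute}. Then $\F$ is covered by $N_{j+1}$ balls of $P_{j+1}$-radius $2\eps$, each of $P_j$-diameter at most $4\sqrt2\eps<6\eps$. So $N_j\le e^{25n\eps^2}N_{j+1}$. Functions separated under $P_J$ must differ by more than $\eps$ at $x_0$, so $N_J\le1+2/\eps$. Finally, functions more than $3\eps$ apart under $P$ are more than $2\eps$ apart under $P_1$. This proves (b). \qed

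\subsection{Proof of Theorem~\ref{thm:dual}}
\label{SS:proof4}

(a) Let $\pi_\theta(dg)\propto e^{-12nd_\theta(g)^2}\,\Pi(dg)$. By Lemma~\ref{lem:local}, for $k\ge3$,
\[ \pi_\theta\{k\eps^2<d_\theta^2\le(k+1)\eps^2\}\le e^{6+(18-6k)n\eps^2}\le e^{24-6k}. \]
Hence $\int d_\theta^2\,d\pi_\theta\le C\eps^2$, that is,
\[ \int(d_\theta^2-C\eps^2)\,e^{-12nd_\theta^2}\,d\Pi\le0\quad\text{for every $\theta$}. \]
After averaging over $\theta\sim\mu$, the integrand must be nonpositive at some $g$. Thus $\kappa(12n)\le C\eps^2$.

(b) Put $t=n/24$. For each $\mu$, compactness gives a $g$ with $\int\{d_\theta^2-\kappa(t)\}e^{-td_\theta^2}\,d\mu\le0$. The priors on $\mathcal G$ form a weakly compact convex set. By the minimax theorem, one prior $\Pi$ satisfies
\[ \int\{d_\theta^2-\kappa(t)\}\,e^{-td_\theta^2}\,d\Pi\le0\quad\text{for every $\theta$}. \]
Fix $\theta$ and let $z=\int e^{-td_\theta^2}\,d\Pi$. Apply Lemma~\ref{lem:upper} with $d\rho=z^{-1}e^{-td_\theta^2}\,d\Pi$, $H=-\log z$ and $\ell=td_\theta^2$. The middle term is at most $n\kappa(t)/4$. By \eqref{eq:affinity}, the last term is at most $\log z$, which cancels $H$. Dividing by $t$ proves the claim. \qed

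\section{Examples}
\label{S:examples}

We say that a posterior \emph{concentrates at rate} $\eps_n$ if $\E\,\Pi^n(\|g-f\|_P>M_n\eps_n)\to0$, uniformly over the model, for every $M_n\to\infty$.

\subsection{Linear regression with Gaussian covariates}

Empirical priors are needed even for Gaussian designs. Fix $b>1$ and let $d\ge n$. Take $X_i\sim\nm_d(0,\Sigma)$, where $\Sigma$ is unknown and has eigenvalues $\lambda_1=1$ and $\lambda_j\le j^{-b}$. Let $f(x)=\beta^\top x$, with $\beta=au_1$, $|a|\le1$, and $u_1$ the leading unit eigenvector. Priors here are placed on the coefficient $\gamma\in\RR^d$ of $g(x)=\gamma^\top x$. Although $f$ is unbounded, Lemma~\ref{lem:local} still applies.

\begin{prop}
\label{prop:linear}
Put $\eps_n=n^{-b/(2b+1)}$, and let $n$ be large.
\begin{enumerate}
\item[(a)] No data-independent prior, with any $\alpha\in(0,1]$, is $c\eps_n$-accurate throughout this model. The ordinary posterior mean of every such prior has worst-case squared $L_2(P)$ risk at least $c\eps_n^2$.
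\item[(b)] The ordinary posterior for the prior $\gamma\sim\nm_d(0,(n\eps_n)^{-1}I)$ concentrates at rate $\eps_n$.
\item[(c)] Let $\hat u_1$ be the leading unit eigenvector of $\hat\Sigma=n^{-1}\sum_iX_iX_i^\top$. The ordinary posterior for the empirical prior $\gamma=t\hat u_1$, $t\sim\nm(0,1)$, concentrates at rate $n^{-1/2}$.
\end{enumerate}
\end{prop}

\begin{proof}
See the Appendix.
\end{proof}

The rate $\eps_n$ is the one at which ridge regression is known to saturate (Li et al., 2023). Part~(a) shows that no data-independent prior escapes this saturation, however it is shaped or mixed over hyperparameters. Since $u_1=\Sigma^su_1$ for every $s>0$, the bound persists under source conditions of every order.

\subsection{Monotone regression}

Let $\F$ be the nondecreasing functions from $\X\subset\RR$ to $[0,1]$. Then $\Ent(\eps)\le C/\eps$ (van der Vaart and Wellner, 1996, Theorem~2.7.5). By Theorem~\ref{thm:emp}, an empirical prior attains the rate $n^{-1/3}$ for every design.

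\begin{prop}
\label{prop:mono}
\begin{enumerate}
\item[(a)] If $\X=\{1,\ldots,N\}$, $N\ge n$, and $n$ is large, then the best uniform accuracy of a data-independent prior is of exact order $\min\{1,(\log N/n)^{1/3}\}$. It is attained with $\alpha=1$.
\item[(b)] If $\X=[0,1]$, then no data-independent prior is uniformly $1/6$-accurate, at any sample size.
\item[(c)] Let $\X=[0,1]$. Given any data-independent priors $\Pi_n$, powers $\alpha_n\in(0,1]$ and positive numbers $\delta_n\to0$, there is one fixed pair $(f,P)$ at which the posterior fails to be $\delta_n$-accurate for infinitely many $n$.
\end{enumerate}
\end{prop}

\begin{proof}
See the Appendix.
\end{proof}

The proof of (b) uses only functions with one unit step. So (b) also holds for functions of bounded variation, for regression trees, and for indicators of halfspaces. In (c), the failure is generic in the sense of Baire category, as in Freedman (1965).

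\subsection{Trace regression}

Let $\X$ be the symmetric $d\times d$ matrices with operator norm at most one, where $d\ge4$. Let $\F$ consist of the maps $x\mapsto\tr(Ax)$, with $A$ symmetric and of nuclear norm at most one. Such maps arise in low-rank estimation and in predicting measurements of a quantum state.

\begin{prop}
\label{prop:trace}
Here $\Ent(\eps)\le C\eps^{-2}\log d$ and $\Com(1/4)\ge c\sqrt d$. Consequently, an empirical prior attains the rate $(\log d/n)^{1/4}$. For $n\ge144$, a data-independent prior cannot be uniformly $1/12$-accurate unless $n\log n\ge c\sqrt d$.
\end{prop}

\begin{proof}
See the Appendix.
\end{proof}

\subsection{Two-layer neural networks}

Theorem~\ref{thm:main} also produces good priors. Let $\X$ be the Euclidean unit ball of $\RR^d$. Let $\F$ consist of the functions $f(x)=\E\{s\,(w^\top x)_+\}$, where $(s,w)$ has an arbitrary distribution on $\{-1,1\}\times\X$.

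\begin{prop}
\label{prop:net}
Here $\Com(\eps)\le C\eps^{-2}\log^2(2/\eps)$ for $\eps\le1$, with $C$ independent of $d$. Consequently, some data-independent prior has an ordinary posterior that concentrates at rate $n^{-1/4}(\log n)^{3/2}$, uniformly over designs and dimensions.
\end{prop}

\begin{proof}
See the Appendix.
\end{proof}

The class contains $x\mapsto w^\top x/2$ for every $w\in\X$. When $d\ge\sqrt n$, Assouad's lemma on $\lceil\sqrt n\rceil$ orthonormal design points shows that no method improves on $n^{-1/4}$. So empirical priors gain at most a logarithmic factor in that case.

\section{Conclusion}
\label{S:discuss}

Empirical priors have a statistical benefit, and in distribution-free regression it is measured by the gap between communication complexity and uniform entropy. The results also bear on fully Bayesian models for $(f,P)$. If $f$ and $P$ are independent a priori, the posterior for $f$ is one of those covered by our lower bounds. Hence, in the first three examples, a Bayesian who wants optimal rates must make $f$ and $P$ dependent, even though only $f$ is of interest.

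Some questions remain. We have not found the sharp logarithmic factors in Theorem~\ref{thm:main}. The upper bounds in Theorems~\ref{thm:poly} and~\ref{thm:dual} use tempering, and we do not know whether they hold with $\alpha=1$. The general constructions also make no claim to computational efficiency.

\appendix
\section{Details for the examples}

The first two examples use an averaged form of Lemma~\ref{lem:local}. For $\theta=(f,P)$, write $B_\theta(r)=B_P(f,r)$.

\begin{lem}
\label{lem:average}
Let $\mu$ be a distribution on pairs $\theta$, at each of which a data-independent prior is $\eps$-accurate. Suppose that every $g$ in its parameter space satisfies
\[ \mu\{\theta:g\in B_\theta(r)\}\ge e^H\mu\{\theta:g\in B_\theta(\eps)\}. \]
Then $H\le6+6nr^2$.
\end{lem}

\begin{proof}
Integrate Lemma~\ref{lem:local} over $\mu$. By Fubini's theorem,
\[ e^H\int\Pi\{B_\theta(\eps)\}\,d\mu\le\int\Pi\{B_\theta(r)\}\,d\mu\le e^{6+6nr^2}\int\Pi\{B_\theta(\eps)\}\,d\mu, \]
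and the last integral is positive.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:linear}}

Write $\|v\|_\Sigma^2=v^\top\Sigma v$, and let $|v|$ be the Euclidean norm.

(a) Put $m=\lceil n^{1/(2b+1)}\rceil$ and $\eps=m^{-b}/16\asymp\eps_n$. We use designs supported on the first $m$ coordinates, so we may work in $\RR^m$. Let $U$ be a uniformly distributed orthogonal matrix, and take
\[ \Sigma=U\,\mathrm{diag}(1,2^{-b},\ldots,m^{-b})\,U^\top,\qquad\beta=Ue_1. \]
For fixed $\gamma\ne0$, the vector $v=U^\top\gamma=(v_1,w)$ is uniform on the sphere of radius $|\gamma|$, and
\[ \|\gamma-\beta\|_\Sigma^2=(v_1-1)^2+\sum_{j=2}^mj^{-b}v_j^2. \]
If this is at most $\eps^2$, then $v_1\ge15/16$ and $|w|^2\le m^b\eps^2=\eps/16$. Map such a $v$ to $(v_1',2w)$, where $v_1'=(v_1^2-3|w|^2)^{1/2}$. The image lies on the same sphere, and $0\le v_1-v_1'\le3|w|^2/v_1\le\eps/5$. So at the image the displayed sum is at most $9\eps^2$.

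On the hemisphere $v_1>0$, the density of $w$ is proportional to $(|\gamma|^2-|w|^2)^{-1/2}$, which increases with $|w|$. Our map therefore multiplies probability by at least $2^{m-1}$. The case $\gamma=0$ is trivial. If the posterior were $\eps$-accurate for every $U$, Lemma~\ref{lem:average} would give
\[ (m-1)\log2\le6+54n\eps^2\le6+54m/256, \]
which is false for $m\ge14$.

Now let $\alpha=1$, and suppose the posterior mean $\hat\beta$ has $\E\|\hat\beta-\beta\|_\Sigma^2\le\delta^2\eps^2$ for every $U$. Let $\mathbf X$ be the $n\times m$ design matrix. The Jacobian of $Y\mapsto\mathbf X\hat\beta$ is the posterior covariance of $\mathbf X\gamma$. Its diagonal is nonnegative, so Stein's identity applies whenever the risk is finite. Since $\mathbf X(\hat\beta-\beta)$ lies in an $m$-dimensional space, we get, conditionally on $\mathbf X$,
\[ \E\int|\mathbf X(\gamma-\hat\beta)|^2\,d\Pi^n=\E\,Z^\top\mathbf X(\hat\beta-\beta)\le\bigl\{m\,\E|\mathbf X(\hat\beta-\beta)|^2\bigr\}^{1/2}. \]
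The event $E=\{\Sigma/2\preceq\hat\Sigma\preceq2\Sigma\}$ has probability tending to one, uniformly in $U$, because $m^2/n\to0$. Hence
\[ \E\Bigl\{1_E\int\|\gamma-\beta\|_\Sigma^2\,d\Pi^n\Bigr\}\le\delta^2\eps^2+2\sqrt2\,\delta\eps\sqrt{m/n}\le(\delta^2+C\delta)\eps^2. \]
For a small constant $\delta$, the posterior would be $\eps$-accurate for every $U$, which we have just excluded.

(b) Put $\lambda=\eps_n$, $S=\Sigma+\lambda I$, $\hat S=\hat\Sigma+\lambda I$ and $\nu=\tr(\Sigma S^{-1})\le C\lambda^{-1/b}$. The matrix $\Xi=S^{-1/2}(\hat\Sigma-\Sigma)S^{-1/2}$ has expected squared Frobenius norm at most $2\nu^2/n\to0$. So $\|\Xi\|\le1/2$ with probability tending to one, and then $\hat S^{-1}\preceq2S^{-1}$.

The posterior is normal with covariance $\hat S^{-1}/n$. Given the covariates, its mean has bias $-\lambda\hat S^{-1}\beta$ and covariance $\hat S^{-1}\hat\Sigma\hat S^{-1}/n\preceq\hat S^{-1}/n$. When $\|\Xi\|\le1/2$,
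\[ \|\lambda\hat S^{-1}\beta\|_\Sigma\le\lambda\,\|(I+\Xi)^{-1}\|\,|S^{-1/2}\beta|\le2\lambda. \]
The conditional expectation of $\int\|\gamma-\beta\|_\Sigma^2\,d\Pi^n$ is then at most $4\lambda^2+4\nu/n\le C\eps_n^2$.

(c) We have $\E\|\hat\Sigma-\Sigma\|^2\le2(\tr\,\Sigma)^2/n\le C/n$ and $\lambda_1-\lambda_2\ge1/2$. By the Weyl and Davis--Kahan inequalities, the leading sample eigenvalue is $\hat\lambda_1=1+O_P(n^{-1/2})$ and, up to sign, $|\hat u_1-u_1|=O_P(n^{-1/2})$. The posterior of $t$ is normal, with variance $(1+n\hat\lambda_1)^{-1}$ and mean
\[ \frac{n\hat\lambda_1\,\hat u_1^\top\beta+(n\hat\lambda_1)^{1/2}\xi}{1+n\hat\lambda_1},\qquad\xi\sim\nm(0,1). \]
Thus a posterior draw satisfies $\|\gamma-\beta\|_\Sigma\le|\gamma-\beta|=O_P(n^{-1/2})$, uniformly over the model. \qed

\subsection{Proof of Proposition~\ref{prop:mono}}

We use a binary search construction, familiar from communication lower bounds (see Feldman and Xiao, 2015). Take $k$ consecutive blocks of $2^L-1$ points each. A vector $\tau\in\{0,1\}^{kL}$ specifies, through $L$ steps of binary search in each block, one of that block's $2^L$ gaps. On block $j$, let $f_\tau$ equal $v_j$ to the left of the gap and $v_j+h$ to its right.

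Let $S_\tau$ be uniform on the $kL$ points visited by the searches, and let $\bar S$ be its average over $\tau$. Let $P_0$ be supported where all the $f_\tau$ agree. For $\eta\in(0,1]$, put
\[ P_\tau=(1-\eta)P_0+\tfrac12\eta\,(S_\tau+\bar S),\qquad\eps=h\sqrt\eta/6. \]
We claim that $\eps$-accuracy at every pair $(f_\tau,P_\tau)$ implies
\begin{equation}
\label{eq:tree}
kL\le100\,(1+n\eta h^2).
\end{equation}

Fix $g$ and let $\tau$ be uniform. At each visited point, given the earlier steps, $f_\tau$ takes its two possible values with equal probability. So $|g-f_\tau|\ge h/2$ there with conditional probability at least $1/2$. If $\|g-f_\tau\|_{P_\tau}\le\eps$, this occurs at fewer than $kL/4$ points. By comparison with a binomial variable, that event has probability at most $e^{-kL/8}$.

Suppose next that $\|g-f_\sigma\|_{P_\sigma}\le\eps$ for some $\sigma$. The average of $P_\tau$ over $\tau$ is at most $2P_\sigma$. By Markov's inequality, $\|g-f_\sigma\|_{P_\tau}\le2\eps$ with probability at least $1/2$. Also $\|f_\sigma-f_\tau\|_{P_\tau}\le h\sqrt\eta=6\eps$. Thus Lemma~\ref{lem:average} applies with $r=8\eps$ and $H=kL/8-\log2$, which gives \eqref{eq:tree}.

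(a) Take $\eta=1$, $h=1/k$, $v_j=(j-1)/k$, $L=\lfloor\frac12\log_2N\rfloor$, and
\[ k=\bigl\lceil C\max(1,n/\log N)^{1/3}\bigr\rceil. \]
For large $n$ we have $k\le\sqrt N$, so the blocks fit in $\X$. For large $C$, \eqref{eq:tree} fails. Hence uniform $1/(6k)$-accuracy is impossible.

For the upper bound, let $\eps=C(\log N/n)^{1/3}$. We may assume $\eps\le1$, as a point mass is $1$-accurate. With $k=\lceil1/\eps\rceil$, use the uniform prior on nondecreasing functions with values in $\{0,1/k,\ldots,1\}$. Its support has at most $(N+1)^k\le e^{n\eps^2}$ points and is an $\eps$-cover in supremum norm. The proof of Theorem~\ref{thm:emp}(a) uses only these two properties and $\Ent(\eps)\le n\eps^2$.

(b) Take $k=h=\eta=1$, $v_1=0$, and $L$ large enough to violate \eqref{eq:tree}.

(c) Restrict to designs on the rationals in $[0,1]$. Nondecreasing functions on this set extend to $[0,1]$. Give these functions the topology of pointwise convergence, and give the designs the total variation metric. The pairs $(f,P)$ then form a completely metrizable space.

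Let $G_m$ be the set of pairs at which the posterior is $\delta_n$-accurate for all $n\ge m$. The law of the data is continuous in $(f,P)$ in total variation. Also $\|g-f\|_P$ is lower semicontinuous in $(f,P)$, by Fatou's lemma. Hence $G_m$ is closed.

Suppose $G_m$ has an interior point. Strictly increasing functions and finitely supported designs are dense. So there are a strictly increasing $f_0$, a finite set $T$ of at least two points, a design $P_0$ on $T$, and $\eta>0$ with the following property: $G_m$ contains $(f,(1-\eta)P_0+\eta S)$ for every design $S$ and every nondecreasing $f$ that equals $f_0$ on $T$.

Place one block between consecutive points $x<x'$ of $T$, with $v_1=f_0(x)$ and $h=f_0(x')-f_0(x)$. Choose $n\ge m$ with $\delta_n\le h\sqrt\eta/6$, and then choose $L$ to violate \eqref{eq:tree}. This is a contradiction. Each $G_m$ is therefore nowhere dense, and Baire's theorem proves the claim. \qed

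\subsection{Proof of Proposition~\ref{prop:trace}}

For $P=\sum_ip_i\delta_{x_i}$, consider the Gaussian process $A\mapsto\sum_ip_i^{1/2}\xi_i\,\tr(Ax_i)$, with independent standard normal $\xi_i$. Its canonical metric is $\|\cdot\|_P$, and its supremum is $\|\sum_ip_i^{1/2}\xi_ix_i\|$. Since $\|\sum_ip_ix_i^2\|\le1$, this supremum has mean at most $\sqrt{2\log(2d)}$ (Tropp, 2015, Theorem~4.1.1). Sudakov's inequality gives the entropy bound.

For the communication bound, pass to a submatrix so that $4$ divides $d$. Consider the following problem. The sender has $z\in\{-1,1\}^d$. The receiver has $d/4$ disjoint pairs $\{i,j\}$ and signs $s_{ij}$, with the promise that $s_{ij}z_iz_j$ equals a common sign $\zeta$ on all pairs. Gavinsky et al.\ (2008, Theorems~1 and~2) prove that a one-way protocol finding $\zeta$ with error probability at most $1/3$ needs $c\sqrt d$ bits. Their bound is distributional, so it allows shared randomness.

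Take $A=zz^\top/d$ and $x=\sum s_{ij}(e_ie_j^\top+e_je_i^\top)$, summing over the pairs. Then $A$ has nuclear norm one, $x\in\X$, and $\tr(Ax)=\zeta/2$. A protocol with error at most $1/4$ in \eqref{eq:protocol} finds $\zeta$ with probability at least $3/4$. So $\Com(1/4)\ge c\sqrt d$. The consequences follow from Theorems~\ref{thm:main} and~\ref{thm:emp}. \qed

\subsection{Proof of Proposition~\ref{prop:net}}

The construction borrows from multilevel Monte Carlo (Giles, 2008). Fix $L$, and put $\delta_l=2^{-l}$ and $m_l=4^{L-l}$. For $l=0,\ldots,L$, take $m_l$ triples $(s_{lj},v_{lj},v'_{lj})$, all independent, and define
\[ g(x)=\sum_{l=0}^L\frac1{m_l}\sum_{j=1}^{m_l}s_{lj}\bigl\{(v_{lj}^\top x)_+-1_{\{l>0\}}({v'_{lj}}^{\top}x)_+\bigr\}. \]
Under $Q$, the entries of a level-$l$ triple are independent: a uniform sign, a $\nm_d(0,\delta_l^2I)$ vector and a $\nm_d(0,\delta_{l-1}^2I)$ vector. Under $\rho_f$, the triple is $(s,\,w+\delta_l\xi,\,w+\delta_{l-1}\xi')$, where $(s,w)$ has the law that represents $f$, and $\xi,\xi'$ are independent standard normal vectors.

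Under $\rho_f$ the means telescope, so $g(x)$ has bias at most $\delta_L$. Each level-$l$ summand has second moment at most $5\delta_l^2$. Thus, for every $x$,
\[ \int\{g(x)-f(x)\}^2\,d\rho_f\le r_L^2:=6(L+1)4^{-L}. \]
By convexity, each level-$l$ triple contributes at most $\log2+(4^l+4^{l-1})/2\le2\cdot4^l$ to the Kullback--Leibler divergence of $\rho_f$ from $Q$. The total is at most $2(L+1)4^L$.

For every $P$, Markov's inequality gives $\rho_f\{B_P(f,2r_L)\}\ge3/4$. The data processing inequality then gives
\[ -\log Q\{B_P(f,2r_L)\}\le\tfrac43\bigl\{2(L+1)4^L+\log2\bigr\}. \]
Choose the least $L$ with $4r_L\le\eps$ and apply Lemma~\ref{lem:protocol}. This bounds $\Com(\eps)$. Theorem~\ref{thm:main}(b) with $\eps=n^{-1/4}(\log n)^{1/2}$ gives the rate. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Barron, A. (1988). The exponential convergence of posterior probabilities with implications for Bayes estimators of density functions. Technical Report 7, University of Illinois.

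Barron, A. and Cover, T. (1991). Minimum complexity density estimation. \emph{IEEE Trans.\ Inform.\ Theory}, 37.

Beimel, A., Nissim, K., and Stemmer, U. (2013). Characterizing the sample complexity of private learners. \emph{Proc.\ ITCS}.

Castillo, I. (2008). Lower bounds for posterior rates with Gaussian process priors. \emph{Electron.\ J. Stat.}, 2.

Chakraborty, M. and Ghosal, S. (2021). Convergence rates for Bayesian estimation and testing in monotone regression. \emph{Electron.\ J. Stat.}, 15.

Chipman, H., George, E., and McCulloch, R. (2010). BART: Bayesian additive regression trees. \emph{Ann.\ Appl.\ Stat.}, 4.

Donnet, S., Rivoirard, V., Rousseau, J., and Scricciolo, C. (2018). Posterior concentration rates for empirical Bayes procedures with applications to Dirichlet process mixtures. \emph{Bernoulli}, 24.

Fan, K. (1953). Minimax theorems. \emph{Proc.\ Natl.\ Acad.\ Sci.}, 39.

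Feldman, V. and Xiao, D. (2015). Sample complexity bounds on differentially private learning via communication complexity. \emph{SIAM J. Comput.}, 44.

Freedman, D. (1965). On the asymptotic behavior of Bayes estimates in the discrete case II. \emph{Ann.\ Math.\ Statist.}, 36.

Gavinsky, D., Kempe, J., Kerenidis, I., Raz, R., and de Wolf, R. (2008). Exponential separation for one-way quantum communication complexity, with applications to cryptography. \emph{SIAM J. Comput.}, 38. Numbering as in arXiv:quant-ph/0611209.

Ghosal, S., Ghosh, J. K., and van der Vaart, A. (2000). Convergence rates of posterior distributions. \emph{Ann.\ Statist.}, 28.

Giles, M. (2008). Multilevel Monte Carlo path simulation. \emph{Oper.\ Res.}, 56.

Gy\"orfi, L., Kohler, M., Krzy\.zak, A., and Walk, H. (2002). \emph{A Distribution-Free Theory of Nonparametric Regression}. Springer.

Hoffmann, M., Rousseau, J., and Schmidt-Hieber, J. (2015). On adaptive posterior concentration rates. \emph{Ann.\ Statist.}, 43.

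Kremer, I., Nisan, N., and Ron, D. (1999). On randomized one-round communication complexity. \emph{Comput.\ Complexity}, 8.

Li, Y., Zhang, H., and Lin, Q. (2023). On the saturation effect of kernel ridge regression. \emph{Proc.\ ICLR}; arXiv:2405.09362.

Linero, A. (2021). In nonparametric and high-dimensional models, Bayesian ignorability is an informative prior. arXiv:2111.05137.

Livni, R. and Moran, S. (2020). A limitation of the PAC-Bayes framework. \emph{Proc.\ NeurIPS}.

Martin, R. and Walker, S. G. (2019). Data-driven priors and their posterior concentration rates. \emph{Electron.\ J. Stat.}, 13; arXiv:1604.05734.

Rakhlin, A., Sridharan, K., and Tsybakov, A. (2017). Empirical entropy, minimax regret and minimax risk. \emph{Bernoulli}, 23.

Ritov, Y., Bickel, P., Gamst, A., and Kleijn, B. (2014). The Bayesian analysis of complex, high-dimensional models: can it be CODA? \emph{Statist.\ Sci.}, 29.

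Robins, J. and Ritov, Y. (1997). Toward a curse of dimensionality appropriate (CODA) asymptotic theory for semi-parametric models. \emph{Stat.\ Med.}, 16.

Ryabko, D. (2016). Things Bayes can't do. arXiv:1610.08239.

Tropp, J. (2015). An introduction to matrix concentration inequalities. \emph{Found.\ Trends Mach.\ Learn.}, 8.

van der Vaart, A. and Wellner, J. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

Walker, S. and Hjort, N. L. (2001). On Bayesian consistency. \emph{J. R. Stat.\ Soc.\ Ser.\ B}, 63.

Wang, Y.-X., Fienberg, S., and Smola, A. (2015). Privacy for free: posterior sampling and stochastic gradient Monte Carlo. \emph{Proc.\ ICML}.

West, M. (2003). Bayesian factor regression models in the ``large $p$, small $n$'' paradigm. \emph{Bayesian Statistics 7}.

Yang, Y. and Barron, A. (1999). Information-theoretic determination of minimax rates of convergence. \emph{Ann.\ Statist.}, 27.

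Zellner, A. (1986). On assessing prior distributions and Bayesian regression analysis with $g$-prior distributions. In \emph{Bayesian Inference and Decision Techniques}. North-Holland.

Zhang, T. (2006). From $\eps$-entropy to KL-entropy: analysis of minimum information complexity density estimation. \emph{Ann.\ Statist.}, 34.

\endgroup
\end{document}
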